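\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=(\roman*)}

\title{Sharp tests and bounds for vaccine waning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perényi, Janvin and Stensrud showed that the incidence ratio of a vaccine trial is the same in two consecutive intervals if every individual's response to exposure is fixed. This hypothesis excludes leaky vaccines, even those that never wane. We determine what the absence of waning implies without it. For any number of intervals, and under a population-level null hypothesis, we derive explicit inequalities indexed by the persistence of susceptibility and the probability of re-exposure. The equality of incidence ratios is their endpoint case. Under a mild condition on the attack rates, the inequalities are also sufficient, so the null hypothesis has no other testable implication. Without that condition, linear programming gives an exact criterion. We likewise characterize all waning curves compatible with the data. When susceptibility is permanent, the challenge efficacy lies between the interval-specific and the cumulative efficacy. Finally, in the threshold model for which the same authors conjectured that a more powerful test exists, we compute exactly how much can be gained against apparent waning. We apply the results to the BNT162b2 COVID-19 trial.
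\end{abstract}

\maketitle

\section{Introduction}
Suppose that every exposure to a pathogen infects an unvaccinated person, and that a vaccine permanently lowers this risk to $0.1$. In a placebo-controlled trial, $2\%$ of the participants are exposed in both of two intervals, and another $2\%$ in the second only. The incidences are then $0.02$ and $0.02$ under placebo, and $0.002$ and $0.0038$ under vaccine. The incidence ratio rises from $0.10$ to $0.19$, although nobody has lost any protection. How large must such a rise be before it proves that the vaccine has waned?

That the answer depends on how the vaccine acts has been known since \citet{smith1984}. An all-or-nothing vaccine keeps the ratio of cumulative incidences constant, whereas a leaky vaccine, like the one above, does not. See also \citet{halloran1992}, and \citet{fay2026} and \citet{middleton2026} for recent accounts. One response is to model the mechanism parametrically \citep{kanaan2002}. Another is due to \citet{janvin2025}, who built on \citet{stensrud2023}. They defined waning through a hypothetical challenge trial and gave nonparametric bounds on the resulting estimand.

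These bounds are wide, and \citet{perenyi2025} therefore proposed a test. Their main result, Proposition 1, says that the incidence ratios of two intervals are equal under a sharp null hypothesis: each individual would have the same outcome whether challenged early or late. As they point out, leakiness alone can make this test reject. For exposures of varying intensity they return to the bounds of \citet{janvin2025}, and they conjecture that a model for susceptibility and intensity would yield more power.

We give a characterization that contains both tests as extreme cases. Theorem \ref{thm:null} replaces the sharp null by a population-level null, allows any number of intervals, permits immunity from undetected infections, and has a converse. Theorem \ref{thm:set} extends it from the existence of waning to its extent. Theorem \ref{thm:dose} addresses the conjecture. The main device is to stratify by the time of \emph{first} exposure. This time is unobserved, but its distribution is shared by the two arms, so each arm limits how much re-exposure can have occurred in the other.

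\section{Observed Data Structure}
We observe i.i.d.\ copies of $(A,T)$. Here $A\in\{0,1\}$ is randomized assignment to placebo or vaccine, and $T\in\{1,\dots,K,\infty\}$ is the interval of the first outcome, with $K\ge2$. Superscripts denote interventions. Randomization and consistency give
\[
f_{a,k}:=P(T=k\mid A=a)=P(T^a=k),
\]
and we suppose that $f_{a,k}>0$ for all $a$ and $k\le K$. Write
\[
F_{a,k}=\sum_{j\le k}f_{a,j},\qquad IR_k=\frac{f_{1,k}}{f_{0,k}},\qquad
g_{a,k}=\frac{f_{a,k}}{f_{a,1}},\qquad G_{a,k}=\sum_{j\le k}g_{a,j}.
\]
Empty sums are zero.

Let $R_k^a\in\{0,1\}$ be the outcome in interval $k$ under treatment $a$, isolation before interval $k$, and a challenge in interval $k$. In the notation of \citet{perenyi2025}, $R_1^a=\Delta Y_1^{a,e_1=1}$ and $R_2^a=\Delta Y_2^{a,e_1=0,e_2=1}$. If exposures vary in intensity, the challenge uses the intensity that the individual would meet if exposed in that interval. We call an individual with $R_k^a=1$ \emph{susceptible} at time $k$.

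\begin{definition}[Challenge effect, \citealp{janvin2025}]
With $\mu_{a,k}=P(R_k^a=1)$, let
\[
\theta_k=\mu_{1,k}/\mu_{0,k},\qquad VE_k^{\mathrm{challenge}}=1-\theta_k .
\]
\end{definition}

Let $X^a\in\{1,\dots,K,\infty\}$ be the interval of the first exposure. Until that time an individual is, in effect, isolated. Exposure necessity and consistency therefore take the following form.

\begin{assumption}[First exposure]\label{ass:first}
$T^a\ge X^a$. If $X^a=k$, then $T^a=k$ if and only if $R_k^a=1$.
\end{assumption}

A \emph{mechanism} is a joint distribution of these counterfactuals. It \emph{generates} the observed law if $P(T^a=k)=f_{a,k}$ for all $a$ and $k$.

\section{A formal test}
Our null hypothesis concerns only average risks under challenge.

\begin{hypothesis}[No waning]\label{hyp}
$\mu_{a,1}=\dots=\mu_{a,K}$ for $a\in\{0,1\}$.
\end{hypothesis}

It holds in the opening example, where the sharp null $R_1^a=R_2^a$ fails. We use three further assumptions.

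\begin{assumption}[No sensitization]\label{ass:sens}
If $T^a=k$, then $R_k^a=1$.
\end{assumption}

Thus an earlier exposure may confer immunity, but it cannot create susceptibility.

\begin{assumption}[No treatment effect on the first exposure]\label{ass:blind}
$X^0=X^1=:X$.
\end{assumption}

\begin{assumption}[Exchangeability of the first exposure]\label{ass:exch}
For all $a$ and $j\le k$,
\[
P(R_k^a=1,\,X=j)=\mu_{a,k}\,P(X=j).
\]
\end{assumption}

Exposures after the first are unrestricted. A much more specific model is useful for showing that our results do not owe their sharpness to this freedom.

\begin{definition}[Structural mechanism]
A mechanism is \emph{structural} if there is an exposure vector $E\in\{0,1\}^K$, common to both treatments and independent of $(R_k^a)_{a,k}$, such that $X=\min\{k:E_k=1\}$ and $T^a=\min\{k:E_kR_k^a=1\}$.
\end{definition}

Structural mechanisms satisfy Assumptions \ref{ass:first}--\ref{ass:exch}. They follow the causal graph of \citet{janvin2025}, with one latent cause of exposures and a separate latent cause of outcomes.

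The opening example combines two features: exposed people are exposed again, and a person's response changes between exposures. We give each feature a parameter.

\begin{assumption}[Persistence and re-exposure]\label{ass:par}
For given $\eta_0,\eta_1\in[0,1]$ and $c\in(0,1]$, and for all $a$ and $k$,
\begin{align*}
P(R_k^a=1,\,T^a<k)&\ge\eta_a\,P(T^a<k),\\
P(X<k,\,T^a=k)&\le c\,P(X<k,\,T^a\ge k,\,R_k^a=1).
\end{align*}
\end{assumption}

The first inequality says that at least a fraction $\eta_a$ of the earlier cases would have been susceptible at time $k$, had they been isolated. The sharp null gives $\eta_a=1$, and a leaky vaccine whose nonzero per-exposure risks are constant in time and at least $\eta$ gives $\eta_1=\eta$. The second inequality holds if previously exposed, event-free, susceptible individuals are re-exposed with probability at most $c$. \emph{For $\eta_0=\eta_1=0$ and $c=1$, Assumption \ref{ass:par} imposes nothing.}

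Put
\[
m_k=\min(g_{0,k},g_{1,k}),\qquad H_k=\sum_{j\le k}m_j,\qquad
\kappa_a=\sum_{i=0}^{K-1}(1-\eta_a)^i\le\min(K,1/\eta_a).
\]

\begin{theorem}[Testable implications of no waning]\label{thm:null}\leavevmode
\begin{enumerate}
\item Under Assumptions \ref{ass:first}--\ref{ass:par}, Hypothesis \ref{hyp} implies
\begin{equation}\label{eq:main}
g_{a,k}-m_k\le c\,(H_{k-1}-\eta_aG_{a,k-1}),\qquad a\in\{0,1\},\quad 2\le k\le K.
\end{equation}
\item Conversely, suppose that an observed law satisfies \eqref{eq:main} and
\begin{equation}\label{eq:room}
\kappa_aF_{a,K}\le1,\qquad a\in\{0,1\}.
\end{equation}
Then it is generated by a mechanism satisfying Assumptions \ref{ass:first}--\ref{ass:par} and Hypothesis \ref{hyp}. The mechanism can be chosen structural if $c=1$, or if $IR_k-IR_1$ does not change sign.
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app:main}.

Condition \eqref{eq:room} holds whenever $F_{a,K}\le\max(\eta_a,1/K)$, and it is automatic for $\eta_a=1$. Appendix \ref{app:lp} shows that it cannot simply be omitted, and gives an exact criterion for the remaining laws.

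For $K=2$, write $r_a=f_{a,2}/f_{a,1}$, so that $IR_2/IR_1=r_1/r_0$. Then \eqref{eq:main} reads
\begin{equation}\label{eq:two}
-c\,(1-\eta_0)\le r_1-r_0\le c\,(1-\eta_1).
\end{equation}
The opening example attains the upper limit, with $c=1$ and $\eta_1=0.1$.

\begin{remark}[Permanent susceptibility]\label{rem:sharp}
If $\eta_a=1$, the left side of \eqref{eq:main} is nonnegative and the right side is nonpositive, so $g_{a,k}=m_k$. Hence $\eta_0=\eta_1=1$ gives $IR_1=\dots=IR_K$. The premises of Proposition 1 of \citet{perenyi2025} imply ours with $K=2$ and $\eta_0=\eta_1=c=1$ (Appendix \ref{app:ass}), so that proposition is a special case of part (i). The one-sided conclusion $IR_k\le IR_1$ needs only $\eta_1=1$.
\end{remark}

\begin{remark}[Unrestricted mode of action]
For $\eta_0=\eta_1=0$ and $c=1$, \eqref{eq:main} becomes
\begin{equation}\label{eq:free}
|g_{1,k}-g_{0,k}|\le\sum_{j<k}\min(g_{0,j},g_{1,j}).
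\end{equation}
The bounds of \citet{janvin2025}, applied interval by interval, require $f_{1,k}/F_{0,k}\le IR_1\le F_{1,k}/f_{0,k}$, that is, $g_{a,k}\le G_{1-a,k}$. This agrees with \eqref{eq:free} for $K=2$. For $K\ge3$, \eqref{eq:free} is strictly stronger, and the gain occurs when efficacy appears to move in both directions. For example, $g_0=(1,1.9,1)$ and $g_1=(1,1,3.5)$ satisfy the earlier inequalities but violate \eqref{eq:free}, however rare the outcome.
\end{remark}

We next ask how much the vaccine has waned. For this we retain only the placebo half of Hypothesis \ref{hyp}.

\begin{assumption}[Stable risk under placebo]\label{ass:placebo}
$\mu_{0,1}=\dots=\mu_{0,K}=:\mu_0$.
\end{assumption}

For a positive vector $\theta=(\theta_1,\dots,\theta_K)$, let $\theta_{0,k}=1$, $\theta_{1,k}=\theta_k$, and
\[
b_k(\theta)=\min(f_{0,k},\,f_{1,k}/\theta_k),\qquad B_k(\theta)=\sum_{j\le k}b_j(\theta).
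\]

\begin{theorem}[Compatible waning curves]\label{thm:set}
Under Assumptions \ref{ass:first}--\ref{ass:placebo}, the true $\theta$ satisfies
\begin{equation}\label{eq:set}
f_{a,k}+c\,\eta_aF_{a,k-1}\le\theta_{a,k}\{b_k(\theta)+c\,B_{k-1}(\theta)\},\qquad a\in\{0,1\},\quad 1\le k\le K.
\end{equation}
Conversely, let $\theta$ be positive and nondecreasing, satisfy \eqref{eq:set}, and have $\kappa_a\theta_{a,K}B_K(\theta)\le1$ for both $a$. Then some mechanism satisfying Assumptions \ref{ass:first}--\ref{ass:placebo} generates the observed law and has $VE_k^{\mathrm{challenge}}=1-\theta_k$ for all $k$.
\end{theorem}

\begin{corollary}[Explicit bounds]\label{cor}
Suppose that Assumptions \ref{ass:first}--\ref{ass:placebo} hold, and let
\[
L_k=\frac{f_{1,k}+c\,\eta_1F_{1,k-1}}{f_{0,k}+c\,F_{0,k-1}}.
\]
\begin{enumerate}
\item We have $\theta_1=IR_1$ and $\theta_k\ge L_k$. If $\eta_0=1$, then also $\theta_k\le IR_k$.
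\item Every nondecreasing $\theta$ with $L_k\le\theta_k\le IR_k$ for all $k$ and $\kappa_1\theta_KF_{0,K}\le1$ is attained by a structural mechanism that satisfies the assumptions and generates the observed law.
\item If $\eta_0=\eta_1=1$, the curves in (ii) are the only ones possible.
\end{enumerate}
\end{corollary}
Both results are proved in Appendix \ref{app:main}.

In particular, for $\eta_0=\eta_1=1$ and no restriction on re-exposure,
\begin{equation}\label{eq:cum}
1-\frac{f_{1,k}}{f_{0,k}}\le VE_k^{\mathrm{challenge}}\le1-\frac{F_{1,k}}{F_{0,k}}.
\end{equation}
In this model constant incidence ratios also \emph{imply} no waning, because $\theta_1\le\theta_k\le IR_k$.

Some special cases of part (i) are known. With $\eta_1=0$ and $c=1$, $L_k$ is the bound of \citet{janvin2025}. For $K=2$ and a sharply stable placebo response, \citet[Appendices F and G]{perenyi2025} obtained $\theta_2\le IR_2$ and the bound with $\eta_1=0$ and a given re-exposure probability. We took the idea of the parameter $c$ from them. Any $\eta_1>0$ strictly improves these lower bounds on $\theta_k$ for $k\ge2$.

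We turn to the conjecture in Appendix L of \citet{perenyi2025}. It is motivated there by individuals who are infected only when the intensity of exposure exceeds a threshold. We formalize that description as follows.

\begin{definition}[Threshold model without waning]
Let the exposures $E\in\{0,1\}^K$, the intensities $(D_1,\dots,D_K)$ and the thresholds $(\tau_0,\tau_1)\in[0,\infty]^2$ be three independent random vectors, with the $D_k$ positive and identically distributed. The threshold model is the structural mechanism with $R_k^a=I(D_k\ge\tau_a)$.
\end{definition}

Here no individual's response to any given intensity changes over time. We consider data that suggest waning, in the sense that $IR_k\ge IR_1$ for all $k$. For $K=2$ this loses no generality, since the arms can be interchanged.

\begin{theorem}[Multivalued exposure]\label{thm:dose}
Suppose that $IR_k\ge IR_1$ for all $k$, and let $\rho=IR_1F_{0,K}$.
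\begin{enumerate}
\item Let $K\rho\le1$. Some threshold model without waning generates the observed law if and only if
\[
f_{1,k}\le IR_1\,F_{0,k}\qquad\text{for all }k.
\]
\item Let $K=2$ or $K(K-1)\rho\le1$. Some threshold model without waning and with independent $D_1,\dots,D_K$ generates the observed law if and only if
\begin{equation}\label{eq:iid}
f_{1,k}\le IR_1\,(F_{0,k}-F_{0,K}F_{1,k-1})\qquad\text{for all }k.
\end{equation}
\end{enumerate}
\end{theorem}
The proof is in Appendix \ref{app:dose}.

By part (i), thresholds that are independent of exposure do not by themselves improve on the inequality of \citet{janvin2025}. By part (ii), the conjectured improvement does exist once successive intensities are independent. It is small, however. For two intervals the bound shrinks by exactly the factor $1-f_{1,1}$, and no further gain is possible. A substantial gain needs additional information, such as Assumption \ref{ass:par}.

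\section{Estimation and Data analysis}
The inequalities \eqref{eq:main} can be tested from the case counts $M_{a,k}$ alone. For $k\ge2$, given $M_{a,1}+M_{a,k}$, the count $M_{a,k}$ is binomial with odds $g_{a,k}$. Let $[\ell_{a,k},u_{a,k}]$ be the interval of \citet{clopper1934} for these odds, with coverage at least $1-\alpha/(2K-2)$, and set $\ell_{a,1}=u_{a,1}=1$. Reject if, for some $a$ and $k\ge2$,
\begin{equation}\label{eq:test}
\ell_{a,k}+c\,\eta_a\sum_{j<k}\ell_{a,j}>\min(u_{0,k},u_{1,k})+c\sum_{j<k}\min(u_{0,j},u_{1,j}).
\end{equation}

\begin{proposition}[Finite-sample test]\label{prop:test}
Under Assumptions \ref{ass:first}--\ref{ass:par}, rule \eqref{eq:test} is a level-$\alpha$ test of Hypothesis \ref{hyp} at every sample size. Its power tends to one at every law that violates \eqref{eq:main}. At a law that satisfies \eqref{eq:main} and \eqref{eq:room}, no level-$\alpha$ test has power above $\alpha$.
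\end{proposition}
The proof is in Appendix \ref{app:test}.

This rule is conservative. For $K=2$ and $\delta=c(1-\eta_1)$, a large-sample test of the upper limit in \eqref{eq:two} rejects for large values of the delta-method statistic
\[
Z_\delta=\frac{\log\hat r_1-\log(\hat r_0+\delta)}
{\Big\{\frac1{M_{1,1}}+\frac1{M_{1,2}}+\big(\frac{\hat r_0}{\hat r_0+\delta}\big)^2\big(\frac1{M_{0,1}}+\frac1{M_{0,2}}\big)\Big\}^{1/2}},
\qquad \hat r_a=\frac{M_{a,2}}{M_{a,1}}.
\]
For $\delta=0$ this is the statistic of \citet{perenyi2025}.

In the BNT162b2 trial \citep{thomas2021}, the vaccine and placebo arms had $20$ and $407$ cases from day 11 after the first dose until two months after the second. They had $46$ and $449$ cases in the next two months. We use these counts without adjusting for loss to follow-up. They reproduce the estimate $\widehat{IR}_1/\widehat{IR}_2=0.48$ and the confidence interval reported by \citet{perenyi2025}. We find $\hat r_1=2.30$, $\hat r_0=1.10$, and:
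\begin{center}
\begin{tabular}{lcccc}
\hline
$\delta$ & $0$ & $0.25$ & $0.5$ & $1$\\
\hline
$Z_\delta$ & $2.66$ & $1.94$ & $1.33$ & $0.33$\\
One-sided $P$ & $0.004$ & $0.026$ & $0.09$ & $0.37$\\
\hline
\end{tabular}
\end{center}
At the one-sided $5\%$ level, no waning is rejected for $\delta\le0.36$. The finding of \citet{perenyi2025} therefore extends to an arbitrarily leaky vaccine if the re-exposure probability is at most $0.36$. It extends to arbitrary re-exposure if $\eta_1\ge0.64$.

Corollary \ref{cor} gives $\theta_2/\theta_1\ge(r_1+c\eta_1)/(r_0+c)$. Under permanent susceptibility, \eqref{eq:cum} yields the estimated range $[1.57,2.08]$ for $\theta_2/\theta_1$, with a one-sided $95\%$ delta-method lower limit of $1.15$. On the same counts, the bounds of \citet{janvin2025} give $[1.09,2.99]$.

\section{Discussion}
The equality of incidence ratios and the challenge-effect bounds are the two ends of one family of restrictions. For two intervals, the apparent waning that a stable vaccine can produce is governed by the single number $c(1-\eta_1)$. The trial does not identify this number, so we suggest reporting the largest value at which the test rejects.

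Our results have limits. Assumption \ref{ass:exch} excludes unmeasured common causes of the first exposure and susceptibility, although all statements apply within strata of baseline covariates. The closed-form converses need a bound on attack rates and, in Theorem \ref{thm:set}, a monotone curve. The criterion of Appendix \ref{app:lp} needs neither, but is not in closed form. Outside the cases where we exhibit a structural mechanism, our constructions let later exposures depend on treatment, and excluding this may give further restrictions. Finally, for the threshold model with $K\ge3$ and incidence ratios on both sides of $IR_1$, we show only that \eqref{eq:free} is necessary.

\begin{thebibliography}{99}
\bibitem[Smith et~al.(1984)]{smith1984}
P.~G. Smith, L.~C. Rodrigues and P.~E.~M. Fine. Assessment of the protective efficacy of vaccines against common diseases using case-control and cohort studies. \emph{International Journal of Epidemiology}, 13:87--93, 1984.

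\bibitem[Halloran et~al.(1992)]{halloran1992}
M.~E. Halloran, M.~Haber and I.~M. Longini. Interpretation and estimation of vaccine efficacy under heterogeneity. \emph{American Journal of Epidemiology}, 136:328--343, 1992.

\bibitem[Fay et~al.(2026)]{fay2026}
M.~P. Fay, D.~Follmann, B.~J. Swihart and L.~E. Dang. Vaccine efficacy estimands implied by common estimators used in individual randomized field trials. arXiv:2601.18587, 2026.

\bibitem[Middleton et~al.(2026)]{middleton2026}
C.~E. Middleton, O.~Eales, J.~M. McCaw and F.~M. Shearer. Incorporating vaccine effects into epidemiological models: common pitfalls and solutions. arXiv:2605.18571, 2026.

\bibitem[Kanaan and Farrington(2002)]{kanaan2002}
M.~N. Kanaan and C.~P. Farrington. Estimation of waning vaccine efficacy. \emph{Journal of the American Statistical Association}, 97:389--397, 2002.

\bibitem[Janvin and Stensrud(2025)]{janvin2025}
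M.~Janvin and M.~J. Stensrud. Quantification of vaccine waning as a challenge effect. \emph{Journal of the American Statistical Association}, 120, 2025. arXiv:2405.01336.

\bibitem[Stensrud and Smith(2023)]{stensrud2023}
M.~J. Stensrud and L.~Smith. Identification of vaccine effects when exposure status is unknown. \emph{Epidemiology}, 34:216--224, 2023.

\bibitem[Per\'enyi et~al.(2025)]{perenyi2025}
G.~Per\'enyi, M.~Janvin and M.~J. Stensrud. A simple and powerful test of vaccine waning. arXiv:2511.21836, 2025.

\bibitem[Clopper and Pearson(1934)]{clopper1934}
C.~J. Clopper and E.~S. Pearson. The use of confidence or fiducial limits illustrated in the case of the binomial. \emph{Biometrika}, 26:404--413, 1934.

\bibitem[Thomas et~al.(2021)]{thomas2021}
S.~J. Thomas et al. Safety and efficacy of the BNT162b2 mRNA Covid-19 vaccine through 6 months. \emph{New England Journal of Medicine}, 385:1761--1773, 2021.
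\end{thebibliography}

\section*{Online Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\subsection{Incidence within one arm}\label{app:lemmas}
Write $x_k=P(X=k)$ and $q_k=P(X\le k)$. In this subsection we fix an arm and drop the index $a$.

\begin{lemma}\label{lem:nec}
Under Assumptions \ref{ass:first}--\ref{ass:par}, for $1\le k\le K$,
\begin{equation}\label{eq:sand}
\mu_kx_k\le f_k\le\mu_kx_k+c\,(\mu_kq_{k-1}-\eta F_{k-1}).
\end{equation}
\end{lemma}
\begin{proof}
Assumptions \ref{ass:first} and \ref{ass:exch} give $f_k=\mu_kx_k+P(X<k,\,T=k)$. Since $T<k$ implies $X<k$, they also give
\begin{equation}\label{eq:pool}
P(X<k,\,T\ge k,\,R_k=1)=\mu_kq_{k-1}-P(R_k=1,\,T<k).
\end{equation}
Now apply the two parts of Assumption \ref{ass:par}. When $c=1$, the second part follows from Assumption \ref{ass:sens}.
\end{proof}

The next lemma shows that any values allowed by \eqref{eq:sand} can be attained in all intervals at once, with susceptibility independent of exposure.

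\begin{lemma}\label{lem:suf}
Let $X$ take values in $\{1,\dots,K\}$. Let $0<\mu_1\le\dots\le\mu_K\le1/\kappa$, and let $f_1,\dots,f_K$ satisfy \eqref{eq:sand}. Then there are independent vectors $E,R\in\{0,1\}^K$ with $X=\min\{k:E_k=1\}$ and $P(R_k=1)=\mu_k$ such that $T=\min\{k:E_kR_k=1\}$ satisfies $P(T=k)=f_k$ and Assumption \ref{ass:par}. If $\mu_k$ is constant and $c=1$, we may take $E_k=I(X\le k)$.
\end{lemma}
\begin{proof}
\emph{Susceptibility.} Let $W_k$ be the event that $R_j=1$ for some $j\le k$, and let $w_k=P(W_k)$, with $w_0=0$. Given $R_1,\dots,R_{k-1}$, set $R_k=1$ with probability
\begin{equation}\label{eq:rule}
\eta\quad\text{on }W_{k-1},\qquad\qquad
\frac{\mu_k-\eta w_{k-1}}{1-w_{k-1}}\quad\text{outside }W_{k-1}.
\end{equation}
This rule is well defined and gives $P(R_k=1)=\mu_k$, provided that
\begin{equation}\label{eq:ok}
\eta w_{k-1}\le\mu_k\qquad\text{and}\qquad\mu_k+(1-\eta)w_{k-1}\le1.
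\end{equation}
If $w_{k-1}=1$, then \eqref{eq:ok} forces $\mu_k=\eta$, and the second case of the rule is not needed. Since $\eta\kappa\le1$ and $\kappa\mu_k\le1$, both inequalities in \eqref{eq:ok} follow from
\begin{equation}\label{eq:inv}
w_{k-1}\le\mu_k\sum_{i=0}^{k-2}(1-\eta)^i.
\end{equation}
Inequality \eqref{eq:inv} holds for $k=1$. It passes from $k$ to $k+1$ because $w_k=\mu_k+(1-\eta)w_{k-1}$ and $\mu_k\le\mu_{k+1}$.

\emph{Exposure.} Take $R$ independent of $X$. Set $E_k=0$ for $k<X$ and $E_X=1$. For $k>X$, let $E_k$ be an independent Bernoulli$(\lambda_k)$ variable. The event $\{T<k\}$ is contained in $W_{k-1}$ and is determined by $E$ and $R_1,\dots,R_{k-1}$. Hence $P(R_k=1,\,T<k)=\eta P(T<k)$, and \eqref{eq:pool} gives
\begin{equation}\label{eq:match}
P(T=k)=\mu_kx_k+\lambda_k\{\mu_kq_{k-1}-\eta P(T<k)\}.
\end{equation}
If $P(T<k)=F_{k-1}$, then by \eqref{eq:sand} some $\lambda_k\in[0,c]$ makes this equal to $f_k$. Choose the $\lambda_k$ successively in this way. The second part of Assumption \ref{ass:par} holds because $\lambda_k\le c$.

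\emph{The last claim.} Let $\mu_k=\mu$, $c=1$ and $E_k=I(X\le k)$. Draw $R_1$ as Bernoulli$(\mu)$. For $k\ge2$, toss an independent coin. With probability $\lambda_k$ draw $R_k$ by rule \eqref{eq:rule}, using the current value of $w_{k-1}$, and otherwise set $R_k=R_{k-1}$. Then $P(R_k=1)=\mu$, and
\[
w_k=w_{k-1}+\lambda_k(\mu-\eta w_{k-1})\le\mu+(1-\eta)w_{k-1},
\]
so \eqref{eq:inv} still holds. Anyone with $X<k$ and $R_{k-1}=1$ has $T<k$. Copying therefore creates no new case among the previously exposed, so \eqref{eq:match} holds and the $\lambda_k$ can be chosen as before. Finally, the left side of \eqref{eq:pool} now equals $f_k-\mu x_k\le\mu q_{k-1}-\eta F_{k-1}$. Hence $P(R_k=1,\,T<k)\ge\eta F_{k-1}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:null} and \ref{thm:set} and Corollary \ref{cor}}\label{app:main}
\begin{proof}[Proof of Theorem \ref{thm:set}]
We have $\mu_{a,k}=\theta_{a,k}\mu_0$. The lower bound in \eqref{eq:sand}, used in both arms, gives $\mu_0x_k\le b_k(\theta)$, and so $\mu_0q_{k-1}\le B_{k-1}(\theta)$. Substituting these in the upper bound gives \eqref{eq:set}.

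For the converse, set
\begin{equation}\label{eq:choice}
x_k=b_k(\theta)/B_K(\theta),\qquad\mu_{a,k}=\theta_{a,k}B_K(\theta).
\end{equation}
In each arm the lower bound in \eqref{eq:sand} holds by the definition of $b_k$, and the upper bound is \eqref{eq:set}. Apply Lemma \ref{lem:suf} to both arms, with the same $X$ and otherwise independent randomness. Assumptions \ref{ass:first}--\ref{ass:placebo} hold by construction.
\end{proof}

We will also use the following observation.

\smallskip
\noindent$(\ast)$ \emph{Suppose that an arm has constant $\mu_{a,k}=\mu$ and $f_{a,k}=\mu x_k$ for all $k$. Then it can be generated with any exposure vector whose first exposure is at $X$.}
\smallskip

\noindent Indeed, let $R_1^a=\dots=R_K^a$ be a single independent Bernoulli$(\mu)$ variable. Then $T^a=X$ if this variable is $1$, and $T^a=\infty$ otherwise. Assumption \ref{ass:par} holds in this arm for all $\eta_a$ and $c$.

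\begin{proof}[Proof of Theorem \ref{thm:null}]
For $k=1$, \eqref{eq:sand} says that $f_{a,1}=\mu_{a,1}x_1$, so $\theta_1=IR_1$. Hypothesis \ref{hyp} is therefore Assumption \ref{ass:placebo} together with $\theta_k=IR_1$ for all $k$. For this $\theta$,
\[
\theta_{a,k}b_k(\theta)=f_{a,1}m_k,\qquad \theta_{a,k}B_j(\theta)=f_{a,1}H_j.
\]
Dividing \eqref{eq:set} by $f_{a,1}$ gives \eqref{eq:main} for $k\ge2$, and an identity for $k=1$. Moreover $\theta_{a,K}B_K(\theta)=f_{a,1}H_K\le F_{a,K}$. Part (i) and the first claim of part (ii) now follow from Theorem \ref{thm:set}.

If $c=1$, Lemma \ref{lem:suf} lets both arms use $E_k=I(X\le k)$, so the mechanism is structural. If $IR_k-IR_1$ does not change sign, one arm has $g_{a,k}=m_k$ for all $k$. With the choice \eqref{eq:choice}, that arm satisfies $(\ast)$ and can use the exposure vector of the other arm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
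(i) We saw that $\theta_1=IR_1$. In \eqref{eq:set} with $a=1$, use $b_k\le f_{0,k}$ and $B_{k-1}\le F_{0,k-1}$ to get $\theta_k\ge L_k$. If $\eta_0=1$, then \eqref{eq:sand} and $\mu_0q_{k-1}\le F_{0,k-1}$ force $f_{0,k}=\mu_0x_k$. Hence $\theta_kf_{0,k}=\mu_{1,k}x_k\le f_{1,k}$.

(ii) Set $x_k=f_{0,k}/F_{0,K}$, $\mu_0=F_{0,K}$ and $\mu_{1,k}=\theta_kF_{0,K}$. In the vaccine arm, \eqref{eq:sand} is then exactly $L_k\le\theta_k\le IR_k$. Use Lemma \ref{lem:suf} for that arm and $(\ast)$ for the placebo arm.

(iii) By the proof of (i), $x_j=f_{0,j}/\mu_0>0$. Let $j<k$. If $X=j$ and $R_j^1=1$, then $T^1=j$, and so $R_k^1=1$ almost surely because $\eta_1=1$. Assumption \ref{ass:exch} gives $\mu_{1,j}x_j\le\mu_{1,k}x_j$, so $\theta$ is nondecreasing. Finally, $\kappa_1=1$ and $\theta_KF_{0,K}=\mu_{1,K}q_K\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dose}}\label{app:dose}
A threshold model without waning satisfies Hypothesis \ref{hyp}. In this subsection, write $\mu_a$ for the common value of the $\mu_{a,k}$, and $\theta=\mu_1/\mu_0=IR_1$.

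\begin{proof}[Proof of (i)]
Necessity is Corollary \ref{cor}(i) with $\eta_0=\eta_1=0$ and $c=1$. For sufficiency, apply Corollary \ref{cor}(ii) with these parameters to the constant curve $IR_1$; here $\kappa_1=K$. In the resulting mechanism $E$, $R^0$ and $R^1$ are independent, $R_k^0$ does not depend on $k$, and the $R_k^1$ are identically distributed. Put $D_k=1+R_k^1$ and $\tau_1=2$. Put $\tau_0=1$ if $R_1^0=1$, and $\tau_0=\infty$ otherwise. Then $R_k^a=I(D_k\ge\tau_a)$ in both arms.
\end{proof}

\begin{proof}[Proof of (ii)]
\emph{Sufficiency.} Since $IR_k\ge IR_1$, we have $\rho\le F_{1,K}\le1$. Let the $D_k$ be independent and uniform on $(0,1)$, and let $\tau_1=1-\rho$. Let $\tau_0=0$ with probability $F_{0,K}$, and $\tau_0=\infty$ otherwise. Take $x_k=f_{0,k}/F_{0,K}$, and let exposures after the first be independent Bernoulli$(\lambda_k)$ variables. The placebo arm is generated correctly by $(\ast)$. In the vaccine arm,
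\[
P(T^1=k)=\rho x_k+\lambda_k\,\rho\,\{q_{k-1}-P(T^1<k)\}.
\]
Suppose that $P(T^1<k)=F_{1,k-1}$. At $\lambda_k=0$ this probability equals $IR_1f_{0,k}\le f_{1,k}$. At $\lambda_k=1$ it equals the right side of \eqref{eq:iid}. We can therefore match each $f_{1,k}$ in turn.

\emph{Necessity.} The case $k=1$ is an identity, so fix $k\ge2$. Let $p_a=P(D_1\ge\tau_a\mid\tau_a)$ and $N_k=E_1+\dots+E_k$. The variable $p_a$ has mean $\mu_a$ and is independent of the exposures. Put
\[
s=P(X<k,\,T^1\ge k)=q_{k-1}-F_{1,k-1},\qquad y=P(X<k,\,T^1\ge k,\,E_k=1)\le s.
\]
For each $n\ge0$, the covariance of $p_1$ and $(1-p_1)^n$ is nonpositive, because the second is a nonincreasing function of the first. Conditioning on the exposures gives
\begin{equation}\label{eq:cheb}
f_{1,k}=\mathbb E\big[E_k\,p_1(1-p_1)^{N_{k-1}}\big]\le\mu_1\,\mathbb E\big[E_k(1-p_1)^{N_{k-1}}\big]=\mu_1(x_k+y).
\end{equation}
If $K=2$, we use $q_2\le1$ and $\mu_0q_2\le F_{0,2}$ to conclude that
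\[
f_{1,2}\le\mu_1(q_2-F_{1,1})\le\mu_1q_2(1-F_{1,1})\le\theta F_{0,2}(1-F_{1,1}),
\]
which is \eqref{eq:iid}.

Now suppose that $K(K-1)\rho\le1$, and let $d=\mathbb E[p_0(1-p_0)]\le\mu_0$. Splitting placebo cases by the exposure that caused them gives, for every $j$,
\[
F_{0,j}=\sum_{n=1}^{j}P(N_j\ge n)\,\mathbb E\big[p_0(1-p_0)^{n-1}\big].
\]
Since $P(N_k\ge2)\ge y$, it follows that
\begin{equation}\label{eq:leak}
F_{0,k}\ge\mu_0q_k+dy,\qquad F_{0,K}\le\mu_0+(K-1)d.
\end{equation}
Combine \eqref{eq:cheb}, the first inequality in \eqref{eq:leak}, and $q_k=x_k+s+F_{1,k-1}$:
\begin{align*}
F_{0,k}-F_{0,K}F_{1,k-1}-f_{1,k}/\theta
&\ge\mu_0(s-y)+dy-(F_{0,K}-\mu_0)F_{1,k-1}\\
&\ge ds-(F_{0,K}-\mu_0)F_{1,k-1}.
\end{align*}
It remains to show that the last expression is nonnegative. This is clear if $\mu_0\ge F_{0,K}$. Otherwise $\mu_1=\theta\mu_0<\rho$, and a union bound gives
\[
F_{1,k-1}\le\mu_1\,\mathbb E[N_{k-1}]\le\rho\,(K-1)\,q_{k-1}\le q_{k-1}/K.
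\]
Hence $s\ge(K-1)F_{1,k-1}$. By the second inequality in \eqref{eq:leak},
\[
ds\ge(K-1)\,d\,F_{1,k-1}\ge(F_{0,K}-\mu_0)F_{1,k-1}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:test}}\label{app:test}
\begin{proof}
Rewrite \eqref{eq:main} as $g_{a,k}+c\,\eta_aG_{a,k-1}\le m_k+c\,H_{k-1}$. Both sides are nondecreasing in every entry of $g$. With probability at least $1-\alpha$, all $2K-2$ intervals cover their targets, and on that event \eqref{eq:test} contradicts \eqref{eq:main}. By Theorem \ref{thm:null}(i), the test has level $\alpha$.

The endpoints of the intervals converge almost surely to the $g_{a,k}$. If \eqref{eq:main} fails, the test therefore rejects with probability tending to one. Finally, by Theorem \ref{thm:null}(ii), a law satisfying \eqref{eq:main} and \eqref{eq:room} arises under the null hypothesis. Every level-$\alpha$ test rejects it with probability at most $\alpha$.
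\end{proof}

\subsection{Common outcomes and arbitrary curves}\label{app:lp}
Some condition like \eqref{eq:room} is needed. Take $K=2$, $\eta_0=\eta_1=0$, $c=1$, and the incidences $(0.3,0.3)$ under placebo and $(0.3,0.6)$ under vaccine. Then \eqref{eq:main} holds. Under Hypothesis \ref{hyp}, \eqref{eq:sand} forces $x_1=x_2\le1/2$. Each interval then has a mass $0.3$ of vaccine cases at first exposure. The remaining $0.3$ must have $X=1$, so $P(X=1,\,T^1\le2)=0.6>x_1$, a contradiction.

The following criterion has no side conditions.

\begin{proposition}
Let $\mu_{a,k}\in[0,1]$ be arbitrary. A mechanism with these challenge risks that satisfies Assumptions \ref{ass:first}--\ref{ass:par} and generates the observed law exists if and only if the following linear system is feasible. The unknowns are $x_j\ge0$ with $\sum_jx_j\le1$, shared by the arms, and, for each arm, $t_{jk},u_{jk},v_{jk}\ge0$ for $1\le j\le k\le K$. With $\Phi_{j,k}=\sum_{i=j}^kt_{ji}$, the constraints for arm $a$ are
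\begin{gather*}
t_{jk}+u_{jk}+v_{jk}=\mu_{a,k}x_j,\qquad v_{kk}=0,\qquad u_{jk}\le\Phi_{j,k-1},\qquad v_{jk}\le x_j-\Phi_{j,k},\\
\sum_{j\le k}t_{jk}=f_{a,k},\qquad\sum_{j<k}u_{jk}\ge\eta_aF_{a,k-1},\qquad\sum_{j<k}t_{jk}\le c\sum_{j<k}(t_{jk}+v_{jk}).
\end{gather*}
\end{proposition}
\begin{proof}
Given a mechanism, let $t_{jk}$, $u_{jk}$ and $v_{jk}$ be the probabilities of $\{X=j,\,R_k^a=1\}$ intersected with $\{T^a=k\}$, $\{T^a<k\}$ and $\{T^a>k\}$, respectively. By Assumption \ref{ass:sens}, $t_{jk}=P(X=j,\,T^a=k)$, and the constraints follow from the assumptions.

Conversely, given a solution, draw $X$ with probabilities $x_j$. Given $X=j$, draw $T^a=k\ge j$ with probability $t_{jk}/x_j$. In both draws, put the remaining mass at $\infty$, and let $T^a=\infty$ if $X=\infty$. If $X>k$, draw $R_k^a$ as Bernoulli$(\mu_{a,k})$. If $X=j\le k$, set $R_k^a=1$ with probability $1$, $u_{jk}/\Phi_{j,k-1}$ or $v_{jk}/(x_j-\Phi_{j,k})$, according as $T^a=k$, $T^a<k$ or $T^a>k$. Zero denominators occur only on null events. The first line of constraints makes these valid probabilities and gives Assumptions \ref{ass:first}--\ref{ass:exch}. The second line gives the observed law and Assumption \ref{ass:par}.
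\end{proof}

For Hypothesis \ref{hyp}, take $\mu_{0,k}=\mu_0$ and $\mu_{1,k}=IR_1\mu_0$. The observed law is compatible with no waning exactly when the system is feasible for some value of the scalar $\mu_0$.

\subsection{On the assumptions of \citet{perenyi2025}}\label{app:ass}
We check that the premises of their Proposition 1, including consistency, imply ours for $K=2$. In their notation,
\[
\{X^a=1\}=\{E_1^a=1\},\qquad\{X^a=2\}=\{E_1^a=0,\,E_2^{a,e_1=0}=1\}.
\]
Their exposure necessity and consistency give Assumption \ref{ass:first}. If $T^a=2$, the individual was event-free after interval 1 and exposed in interval 2. Their exclusion restriction says that the outcome would then be the same with $e_1=0$, so $R_2^a=1$. This gives Assumption \ref{ass:sens}. They assume that $E_1^a$ and $E_2^{a,e_1=0}$ do not depend on $a$, which gives Assumption \ref{ass:blind}.

Their exchangeability assumption makes $R_1^a$ independent of $E_1^a$ and $R_2^a$ independent of $E_2^{a,e_1=0}$. It also makes $R_2^a$ independent of $E_1^a$ given $E_2^{a,e_1=0}=1$. This gives Assumption \ref{ass:exch} for $(j,k)=(1,1)$ and $(2,2)$. Their sharp null, $R_1^a=R_2^a$, supplies the remaining case $(1,2)$. It also gives Hypothesis \ref{hyp}, and Assumption \ref{ass:par} with $\eta_0=\eta_1=c=1$.

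Away from the sharp null, the case $(j,k)=(1,2)$ of Assumption \ref{ass:exch} is an additional requirement. It holds under their causal graph, in which exposures and outcomes have no common unmeasured cause.

\end{document}
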